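\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\W}{\mathcal W}
\newcommand{\BB}{\mathcal B}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\divi}{div}
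\DeclareMathOperator{\ord}{ord}

\title[Conductor-discriminant inequality]{Conductor-discriminant inequality for arbitrary families of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A family of smooth curves of genus $g\geq 2$ over a dense open subset of a regular scheme has a discriminant divisor, which records its Artin conductors in codimension one. We show that for every member of the family, the negative of the Artin conductor of the minimal regular model is at most $4$ times the valuation of this discriminant. This holds in residue characteristic $0$ and at every prime $p>2g+1$ where the parameter space has a log resolution with good reduction. Nothing is assumed about the equations of the curves or the way they degenerate. The constant $4$ is optimal, already for hyperelliptic curves, and no absolute constant works at all primes.
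\end{abstract}

\maketitle

\section{Introduction}

This paper gives a conductor-discriminant inequality that applies to every algebraic family of curves of genus at least $2$. Such inequalities have been obtained one family at a time: in genus $1$ and $2$ by Ogg, Saito and Liu (\cite{Ogg}, \cite{Sai}, \cite{Liu}), for hyperelliptic curves in odd residue characteristic by Obus and Srinivasan (\cite{OS}), and for tame cyclic covers of $\PP^1$ by Obus, Srinivasan and Stewart (\cite{OSS}, \cite{Ste}). We determine what remains of them when the curves have no special form.

\subsection{Main theorem}
Let $\OO_K$ be a discrete valuation ring with fraction field $K$ and residue field $k$. Let $X/K$ be a smooth, projective, geometrically connected curve of genus $g\geq2$, with minimal regular model $\X$. If $k$ is perfect, the \emph{Artin conductor} is given by
\[ -\Art(X/\OO_K)=\chi(\X_{\bar k})-\chi(X_{\bar K})+\delta(X/K), \]
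where $\chi$ is the $\ell$-adic Euler characteristic and $\delta$ is the Swan conductor of $H^1$. By \cite{Sai}, this number is the order of Deligne's discriminant of $\X$, and we take that as the definition when $k$ is imperfect. If $\X$ is semistable, it is the number of nodes of the geometric special fiber.

A general family has no polynomial discriminant, but there is a canonical substitute.

\begin{defn}\label{Dfamily}
A \emph{family} consists of an integral regular separated scheme $S$, flat and of finite type over $\Z$, a dense open subset $U\subseteq S$, and a smooth projective morphism $\X_U\to U$ whose fibers are geometrically connected curves of genus $g\geq 2$. Let $X$ be its generic fiber. The \emph{discriminant} of the family is the effective divisor
\[ \Delta=\sum_D-\Art(X/\OO_{S,D})\cdot D, \]
where $D$ runs over the prime divisors of $S$.

An \emph{arc} is a morphism $\gamma\colon\Spec\OO_K\to S$ that sends the generic point into $U$. We write $X_\gamma/K$ for the corresponding curve and $\nu_\gamma(\Delta)$ for the valuation of the pullback of a local equation of $\Delta$.
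\end{defn}

\begin{example}\label{Ecyclic}
Let $S$ be the space of binary forms $f$ of a fixed degree divisible by $n$, over $\Z[1/n]$, and consider the curves $y^n=f$. At the generic point of the locus $\disc(f)=0$, this equation defines a regular model. Its special fiber is integral and has one singular point, of Milnor number $n-1$. So $\Delta=(n-1)\divi(\disc)$, and the main theorem of \cite{OSS} gives $-\Art(X_\gamma/\OO_K)\leq\nu_\gamma(\Delta)$. Similarly, for plane curves of a fixed degree, $\Delta$ is the classical discriminant.
\end{example}

To compute $\Delta$ one only has to understand the most generic degenerations in the family. A conductor-discriminant inequality says that these control all the others.

\begin{defn}\label{Dgood}
A prime $p$ is \emph{good} for $(S,U)$ if there is a projective birational morphism $\widetilde S\to S\otimes\Z_{(p)}$, an isomorphism over $U$, such that $\widetilde S$ is smooth over $\Z_{(p)}$ and the complement of $U$ in $\widetilde S$ is a relative simple normal crossings divisor.
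\end{defn}

By Hironaka's theorem and spreading out, all but finitely many primes are good. The condition does not involve the curves.

\begin{theorem}[Conductor-discriminant inequality]\label{Tmain}
Consider any family of curves of genus $g\geq2$, with discriminant $\Delta$. Let $\OO_K$ be a discrete valuation ring whose residue field is perfect, of characteristic either $0$ or a good prime $p>2g+1$. Then for every arc $\gamma\colon\Spec\OO_K\to S$,
\begin{equation}\label{Emain}
-\Art(X_\gamma/\OO_K)\ \leq\ 4\,\nu_\gamma(\Delta).
\end{equation}
\end{theorem}

The constant depends neither on the genus nor on the family, and $K$ may be arbitrarily ramified. We do not assume that $\X_U$ extends to a flat family over $S$. By spreading out, the theorem also covers families over smooth varieties over any field of characteristic $0$. When $\nu_\gamma(\Delta)=0$ it says that $X_\gamma$ has good reduction, so it is a quantitative form of Moret-Bailly's purity theorem \cite{MB}.

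By \cite[Proposition~1]{Liu}, we have $-\Art=N-1+\varphi$, where $N$ is the number of geometric components of the special fiber of the minimal regular model and $\varphi$ is the conductor exponent of the Jacobian. Thus \eqref{Emain} bounds both. In global terms it reads as follows.

\begin{corollary}\label{Cglobal}
Given a family, let $M$ be the product of the primes that are not good or are at most $2g+1$. Let $F$ be any number field and let $\gamma\in S(\OO_F)$ have its generic point in $U$. Then the minimal discriminant $\prod_{\mathfrak p}\mathfrak p^{-\Art(X_\gamma/\OO_{F,\mathfrak p})}$ divides $(\gamma^*\Delta)^4$ as an ideal of $\OO_F[1/M]$.
\end{corollary}

\begin{remark}
Theorem~\ref{Tmain} says nothing about wild ramification. It also does not contain the results quoted above: for the special families they treat, those results have the constant $1$ and allow more primes. Theorems~\ref{Toptimal} and \ref{Tbad} show that for general families one cannot avoid the factor $4$, or the exclusion of some primes.
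\end{remark}

\subsection{Method of proof}
The proofs in \cite{OS} and \cite{OSS} build a regular model from an equation. Since we have no equation, we argue globally. At a good prime $p>2g+1$, both sides of \eqref{Emain} depend only on the contact orders of $\gamma$ with the boundary of $\widetilde S$, so we may work over $\CC$. There we replace $\gamma$ by a complete curve $B_0\to S$, and move it to a curve $B_u$ transverse to $\Supp\Delta$. The minimal fibered surfaces $X_0\to B_0$ and $X_u\to B_u$ have Euler numbers that differ by exactly $-\Art(X_\gamma/\OO_K)-\nu_\gamma(\Delta)$.

By Noether's formula it suffices to compare their invariants $\chi(\OO)$ and $K^2$. The first is semicontinuous in the direction we need. The second can drop in the limit, because $X_u$ degenerates to a model of $X_0$ together with further surfaces lying over the center of $\gamma$. On a suitable minimal model of the degeneration, the open parts of these surfaces have total Euler number at most $\nu_\gamma(\Delta)$. The logarithmic Miyaoka--Yau inequality then bounds the drop in $K^2$ by $3\nu_\gamma(\Delta)$. This gives the constant $4=1+3$.

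Applying the Miyaoka--Yau inequality to fibered surfaces goes back to Parshin and Vojta (see \cite{Voj}, and \cite{Tan} for individual singular fibers). Local analogues for surface singularities were studied by Wahl \cite{Wah}.

\subsection{Other results}
The next two theorems delimit Theorem~\ref{Tmain}.

\begin{theorem}\label{Toptimal}
Let $m\geq2$ and $c<4$. There is a family of curves that are $\Z/m$-covers of $\PP^1$ with the following property. For every sufficiently large prime $p$, there is an arc $\gamma$ over a finite unramified extension $K$ of $\Q_p$ such that $-\Art(X_\gamma/\OO_K)>c\,\nu_\gamma(\Delta)$.
\end{theorem}

\begin{theorem}\label{Tbad}
For every prime $p\geq5$ there are a family of hyperelliptic curves of genus $p^2-1$ and an arc $\gamma$ with residue field $\overline{\mathbb F}_p$ such that
\[ -\Art(X_\gamma/\OO_K)=2p^3\qquad\text{and}\qquad\nu_\gamma(\Delta)=2p(p+1). \]
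\end{theorem}

There is no conflict with \cite{OSS}, because in these families $\Delta$ is smaller than the discriminant of a Weierstrass equation.

That the constant $1$ can fail has a familiar topological counterpart: the lantern relation writes a product of four Dehn twists as a product of three. Its links with rational blowdowns, line arrangements and smoothings are described in \cite{EG}, \cite{EH} and \cite{PS}. Our extremal examples use the configuration of elliptic curves behind Hirzebruch's ball quotient \cite{Hir}, which is also extremal for Roulleau's bound $-4$ on elliptic Harbourne constants \cite{Rou}. Theorem~\ref{Tbad} is modeled on the well-known failure of Hirzebruch's inequality for the lines of a finite plane.

\subsection{Outline of paper}
Section~\ref{Sreduction} reduces Theorem~\ref{Tmain} to complex arcs, and \S\ref{Smove} constructs $X_0$ and $X_u$. We compare their Chern numbers in \S\ref{Schern} and finish the proof in \S\ref{Sproof}. Section~\ref{Scovers} constructs cyclic covers whose Artin conductor can be read off from a tree. These are used for Theorem~\ref{Toptimal} in \S\ref{Soptimal} and for Theorem~\ref{Tbad} in \S\ref{Sbad}.

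\section*{Notation and conventions}
We use the terms of Definition~\ref{Dfamily} also when $S$ is a smooth variety in characteristic $0$. The topological Euler number of a complex variety is written $e(\cdot)$, and $\chi$ is from now on the Euler characteristic of a coherent sheaf. We abbreviate ``simple normal crossings'' to snc. For the terms klt, dlt and log canonical center, see \cite{KM} and \cite{Kol13}.

\section{Reduction to the case of complex arcs}\label{Sreduction}

Let $\Lambda=\Q$, or let $\Lambda=\Z_{(p)}$ for a good prime $p>2g+1$. Fix $\widetilde S\to S\otimes\Lambda$ as in Definition~\ref{Dgood}, and let $E_1,\dots,E_r$ be the components of the complement of $U$. A \emph{stratum} is a connected component of $\bigcap_{i\in I}E_i\setminus\bigcup_{i\notin I}E_i$ for some $I\subseteq\{1,\dots,r\}$.

An arc $\gamma$ on $S\otimes\Lambda$ lifts uniquely to an arc $\tilde\gamma$ on $\widetilde S$. Its \emph{contact type} consists of the stratum containing the closed point of $\tilde\gamma$, together with the positive integers $m_i=\nu_{\tilde\gamma}(E_i)$ for $i\in I$.

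\begin{prop}\label{Pcontact}
For arcs with perfect residue field, $\nu_\gamma(\Delta)$ and $\Art(X_\gamma/\OO_K)$ depend only on the contact type.
\end{prop}

\begin{proof}
The pullback of $\Delta$ is a combination of the $E_i$, which gives the first claim. For the second, we may assume that $K$ is complete and that $k$ is algebraically closed.

The generic points of the $E_i$ have characteristic $0$. Hence $X$ acquires stable reduction at each of them after adjoining an $M$th root of a uniformizer, where $M$ is any common multiple of the orders of the monodromy eigenvalues on $H^1$. These eigenvalues have degree at most $2g$ over $\Q$, so we can take $M$ to have no prime factor exceeding $2g+1$. We then replace $M$ by $2M$. It is still invertible in $\Lambda$.

Let $V\subseteq\widetilde S$ be an open set on which each $E_i$ has an equation $t_i$, and let $V'=V[t_1^{1/M},\dots,t_r^{1/M}]$. This is a regular scheme with snc boundary. The theorem of de Jong and Oort \cite{dJO} says that a smooth curve over the complement of a normal crossings divisor in a regular scheme extends to a stable curve, provided it does so at the generic points of the divisor. So we obtain a stable curve over $V'$. By uniqueness it is $\mu_M^r$-equivariant, and compatible with changes of $V$ and of the $t_i$.

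Let $Z$ be a stratum, with index set $I$. The stable curve is smooth away from the boundary. So at a node above $Z$, it has an \'etale local equation $\xi\eta=\prod_{i\in I}t_i^{r_i/M}$. The $r_i$ are even because we doubled $M$. It follows that over the reduced preimage of $Z$ in $V'$, the nodes form a finite \'etale scheme on which the $r_i$ are locally constant. Separating the branches at the nodes gives a smooth proper curve, on which $\mu_M^I$ acts fiberwise.

Now let $\gamma$ have contact type $(Z,(m_i))$, and let $K'=K(\pi_K^{1/M})$ for a uniformizer $\pi_K$. Over $K'$ the arc lifts to some $V'$, and pullback gives the stable model of $X_\gamma$ over $\OO_{K'}$. The Galois group $\mu_M$ acts on its special fiber through $\zeta\mapsto(\zeta^{m_i})_{i\in I}$. Consider the following data:
\begin{enumerate}[(a)]
\item the dual graph with its $\mu_M$-action, the genera of the components, and the thicknesses $\sum r_im_i$ of the nodes;
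\item for each component of the normalization, the subgroup acting trivially on it, and the points with larger stabilizer;
\item at those points, and at the points above nodes, the character by which the stabilizer acts on the tangent line.
\end{enumerate}
Fixed loci of tame actions on a smooth curve are smooth over the base. So these data are locally constant along $Z$, and depend only on the contact type.

It is classical that these data determine the reduction type over $K$ (\cite{Vie}; see also \cite[Chapter~4]{HN}). We recall why. Let $\X'$ be the minimal resolution of the stable model. The thicknesses are even, so no element of $\mu_M$ exchanges the branches at a node of $\X'$. At each closed point of $\X'$ the stabilizer acts diagonally in suitable local coordinates, by characters computed from (a)--(c). Thus $\X'/\mu_M$ has tame cyclic quotient singularities of known types. Their Hirzebruch--Jung resolutions give a regular normal crossings model of $X_\gamma$, whose dual graph, genera and multiplicities are determined. These in turn determine the Euler characteristic of its special fiber, and the number of blowdowns needed to reach the minimal model. Each blowdown lowers that Euler characteristic by $1$. The Swan conductor vanishes because $K'/K$ is tame.
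\end{proof}

\begin{corollary}\label{Creduction}
It suffices to prove \eqref{Emain} for arcs $\gamma\colon\Spec\CC[[t]]\to S$ on smooth projective complex varieties. In doing so, one may replace $\gamma$ by any arc congruent to it modulo a sufficiently high power of $t$.
\end{corollary}

\begin{proof}
Every stratum is smooth over $\Lambda$, so it has a complex point. Hence every contact type is that of a complex arc. The formation of $\Delta$ commutes with extension of scalars from $\Q$ to $\CC$. We may replace $S_\CC$ by a smooth projective compactification of a connected affine neighborhood of $\gamma(0)$. For the last assertion, note that the contact type is locally constant in the $t$-adic topology, and that the proof of Proposition~\ref{Pcontact} applies equally with $\Lambda=\CC$.
\end{proof}

\section{Moving an arc in a family of complete curves}\label{Smove}

From here through \S\ref{Sproof}, $S$ is a smooth projective complex variety and $\gamma$ is a complex arc. Write $\Delta=\sum d_iD_i$ with $d_i>0$.

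\begin{lemma}\label{Lopen}
There are an open set $S^\circ\supseteq U$ whose complement has codimension at least $2$, a smooth variety $\X^\circ$, and a flat projective morphism $h\colon\X^\circ\to S^\circ$ extending $\X_U\to U$, such that:
\begin{enumerate}[\upshape(i)]
\item $D=S^\circ\cap\Supp\Delta$ is smooth, and $h$ is smooth over $S^\circ\setminus D$;
\item $K_{\X^\circ}$ is nef on the fibers, and each fiber over $D_i$ has Euler number $2-2g+d_i$;
\item at each point above $D$, the image of $dh$ contains the tangent space of $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Spread out the minimal regular models at the finitely many codimension one points outside $U$, and glue them to $\X_U$. We are free to delete proper closed subsets of the corresponding divisors. This achieves (i) and (ii). It also makes $h$ projective, since a horizontal divisor meeting all components of the special fibers of the minimal models becomes relatively ample. For (iii), decompose $h^{-1}(D)$ into smooth locally closed subvarieties and apply generic smoothness to their maps to $D$.
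\end{proof}

\begin{lemma}\label{Lmove}
For every $k\geq1$ there are a smooth pointed curve $(C,0)$, a smooth projective family $\BB\to C$ of connected curves $B_u$, a section $\sigma$ with $o=\sigma(0)$, and a morphism $\phi\colon\BB\to S$, such that:
\begin{enumerate}[\upshape(i)]
\item for a suitable parameter $t$ on $B_0$ at $o$, we have $\phi|_{B_0}\equiv\gamma\pmod{t^k}$;
\item $\phi(\BB\setminus\{o\})\subseteq S^\circ$, and every $\phi|_{B_u}$ is transverse to $D$ away from $o$;
\item $\phi(\sigma(u))\notin D$ for $u\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $k\geq2$. Let $P=S\times\PP^1$, let $n=\dim S$, and let $Z\subset P$ be the graph of $\gamma$ modulo $t^k$. This is a curvilinear subscheme supported at a point $o$. Take general sections $s_1,\dots,s_n$ of a sufficiently ample line bundle that vanish on $Z$. By Bertini's theorem they cut out a smooth connected curve $B_0\supset Z$ which, away from $o$, lies over $S^\circ$ and is transverse to $D\times\PP^1$.

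Take general sections $s_i'$ of the same bundle. Define $\BB$ by the equations $s_i+us_i'=0$, for $u$ in a Zariski neighborhood $C$ of $0$. The locus in $\BB$ where the conditions in (ii) fail is closed, misses the general fiber, and meets $B_0$ at most in $o$. So (ii) holds after shrinking $C$. After an \'etale base change there are sections through $o$. A general one satisfies (iii), once we shrink $C$ again.
\end{proof}

By Corollary~\ref{Creduction}, we may assume that $\gamma$ is the germ of $\phi|_{B_0}$ at $o$. The conclusions of Lemma~\ref{Lmove} persist if we replace $(C,0)$ by a ramified cover and then shrink it. We do so without comment.

\begin{notation}\label{Nsurfaces}
Let $\W^\circ\to\BB\setminus\{o\}$ be the pullback of $\X^\circ$. By Lemmas~\ref{Lopen}(iii) and \ref{Lmove}(ii), it is smooth over $C$. For $u\neq0$ its fiber $X_u$ is a smooth projective surface, relatively minimal over $B_u$. Let $X_0\to B_0$ be the relatively minimal smooth completion of its fiber over $0$, and let $F$ be the fiber of $X_0$ over $o$. Put
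\[ a=-\Art(X_\gamma/\CC[[t]])=e(F)-(2-2g),\qquad v=\nu_\gamma(\Delta). \]
In what follows $u$ always denotes a nonzero point of $C$.
\end{notation}

The genus $b$ of the fibers of $\BB\to C$ is constant, and so is the degree $d$ of $\phi^*\Delta$ on them. Summing Euler numbers over the fibers gives
\[ e(X_u)=(2-2g)(2-2b)+d,\qquad e(X_0)=(2-2g)(2-2b)+(d-v)+a. \]
Therefore
\begin{equation}\label{Eeuler}
e(X_0)-e(X_u)=a-v.
\end{equation}

\section{Comparison of Chern numbers}\label{Schern}

Complete $\W^\circ$ to a variety projective over $\BB$. On this variety and on its modifications, let $H$ denote the closure of the preimage of $\sigma(C\setminus\{0\})$, and let $W_0$ denote the fiber over $0\in C$. The curve $H_u=H\cap X_u$ is a smooth fiber of $X_u\to B_u$.

We apply semistable reduction (\cite{KKMS}, \cite[Theorem~7.17]{KM}). It consists of a log resolution, a base change and a toroidal modification. None of these changes $\W^\circ$ except by base change, because $\W^\circ$ and $H\cap\W^\circ$ are smooth over $C$. We obtain a smooth threefold $\W^{\mathrm{ss}}$, projective over $\BB$ and equal to $\W^\circ$ over $\BB\setminus\{o\}$, on which $W_0+H$ is a reduced snc divisor.

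\subsection{The holomorphic Euler characteristic}

\begin{prop}\label{Pchi}
We have $\chi(\OO_{X_0})\leq\chi(\OO_{X_u})$.
\end{prop}

\begin{proof}
Write $f$ for $\W^{\mathrm{ss}}\to\BB$, and also for the maps of the surfaces below to their base curves. Let $\omega=\omega_{\W^{\mathrm{ss}}/C}$. By Koll\'ar's theorem \cite[Theorem~2.1]{Kol86}, the sheaves $f_*\omega$ and $R^1f_*\omega$ are torsion free. So $f_*\omega$ is flat over $C$, and its formation commutes with restriction to every fiber over $C$. Hence
\[ \chi(B_0,f_*\omega_{W_0})=\chi(B_u,f_*\omega_{X_u}). \]
Let $Y$ be the component of $W_0$ that dominates $B_0$. It is smooth and birational to $X_0$. The inclusion $\omega_Y\subseteq\omega_{W_0}$ gives an inclusion $f_*\omega_{X_0}=f_*\omega_Y\subseteq f_*\omega_{W_0}$, with cokernel supported at $o$. Thus $\chi(f_*\omega_{X_0})\leq\chi(f_*\omega_{X_u})$. For each of the two surfaces, $R^1f_*$ of the canonical sheaf is the canonical sheaf of the base curve. So $\chi(\OO_{X_0})=\chi(f_*\omega_{X_0})-(b-1)$, and likewise for $X_u$.
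\end{proof}

\subsection{A minimal model of the degeneration}
Run the log minimal model program for the threefold pair $(\W^{\mathrm{ss}},W_0+H)$ over $\BB$ (\cite{FA}, \cite[Chapter~7]{KM}). By Lemma~\ref{Lopen}(ii), the log canonical divisor is nef over $\BB\setminus\{o\}$, so every step is an isomorphism there. We arrive at a $\Q$-factorial dlt pair $(\W,W_0+H)$ containing $\W^\circ$, such that
\[ L=K_\W+W_0+H \]
is nef over $\BB$. Write $W_0=Y_0+Y_1+\dots+Y_s$, where $Y_0$ is birational to $X_0$ and $Y_1,\dots,Y_s$ map to $o$. Let $\Gamma_j\subset Y_j$ be the reduced intersection of $Y_j$ with the other components of $W_0+H$.

We use the following facts about a dlt pair with reduced boundary (\cite[Theorem~4.16]{Kol13}). Its log canonical centers are exactly the irreducible components of intersections of boundary components. They are normal, and the pair is snc at their generic points.

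The next lemma is part of the known local description of semistable threefolds. We include the short proof.

\begin{lemma}\label{Llocal}
The pair $(\W,W_0+H)$ is snc outside a finite set. Let $w\in W_0$.
\begin{enumerate}[\upshape(i)]
\item If $w$ lies on only one component of $W_0+H$, then $W_0$ has at worst a quotient singularity at $w$.
\item Otherwise, the analytic germ of $(\W,W_0+H)$ at $w$ is the quotient of an snc pair by a finite group acting freely away from the origin.
\end{enumerate}
\end{lemma}

\begin{proof}
The pair is snc away from $W_0$. A curve in $W_0$ that lies on two boundary components is a log canonical center, so the pair is snc at its generic point. At the generic point of any other curve in $W_0$, the Cartier divisor $W_0$ is normal, hence smooth, and so $\W$ is smooth too. This proves the first claim. In case (i), $W_0$ is klt at $w$ by adjunction, and klt surface singularities are quotient singularities.

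If $w$ lies on three or more components, it is a log canonical center and the pair is snc at $w$. Suppose it lies on exactly two, say $A_1$ and $A_2$. Then $w$ is not a log canonical center. Taking index one covers gives a local Galois cover $(\W',w')\to(\W,w)$, \'etale away from $w$, on which the preimages $A_1'$ and $A_2'$ are Cartier. All divisors over $w'$ have positive log discrepancy (\cite[Proposition~5.20]{KM} and its proof), so $(\W',A_1'+A_2')$ is dlt. The curve $A_1'\cap A_2'$ is a generically reduced Cartier divisor on a normal surface, so it is reduced. Its components are log canonical centers and $w'$ is not one, so it is normal at $w'$. Thus two equations cut out a smooth curve in $\W'$. It follows that $\W'$ is smooth and that these equations are part of a coordinate system.
\end{proof}

Since $\W$ has isolated singularities, adjunction gives $L|_{Y_j}=K_{Y_j}+\Gamma_j$, and $(Y_j,\Gamma_j)$ is dlt. The pullback of the Cartier divisor $\sigma(C)\subset\BB$ has support $H\cup Y_1\cup\dots\cup Y_s$. So $\Gamma_0$ is the whole reduced fiber of $Y_0$ over $o$, that is,
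\begin{equation}\label{Emaincomp}
Y_0\setminus\Gamma_0=X_0\setminus F.
\end{equation}
This equality is the reason for including $H$ in the boundary.

\begin{lemma}\label{Leuler}
We have $\sum_{j\geq1}e(Y_j\setminus\Gamma_j)\leq v$.
\end{lemma}

\begin{proof}
For $w\in W_0$, let $M_w$ be the Milnor fiber of $\W\to C$ at $w$. As this map is proper, $e(X_u\setminus H_u)$ is the integral over $W_0$, with respect to Euler number, of the constructible function $w\mapsto e(M_w\setminus H)$.

In case (ii) of Lemma~\ref{Llocal}, the space $M_w\setminus H$ has a finite unramified cover that is homotopy equivalent to a torus of positive dimension. So its Euler number is $0$.

In case (i), $M_w$ misses $H$, and it is contractible except at the finitely many singular points. At such a point, $M_w$ is a connected Stein surface. Its fundamental group is a quotient of that of the link of $W_0$ at $w$, which is finite. So $e(M_w)=1+b_2(M_w)\geq1$.

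Consequently $e(X_u\setminus H_u)\geq\sum_{j\geq0}e(Y_j\setminus\Gamma_j)$. By \eqref{Emaincomp} and \eqref{Eeuler},
\[ \sum_{j\geq1}e(Y_j\setminus\Gamma_j)\leq\bigl(e(X_u)-(2-2g)\bigr)-\bigl(e(X_0)-(2-2g+a)\bigr)=v. \qedhere\]
\end{proof}

\subsection{The self-intersection of the canonical class}

\begin{lemma}\label{Lmaincomp}
We have $(K_{Y_0}+\Gamma_0)^2\leq(K_{X_0}+F)^2$.
\end{lemma}

\begin{proof}
Choose a smooth projective surface $Z$ with birational morphisms $\alpha\colon Z\to Y_0$ and $\beta\colon Z\to X_0$ that are isomorphisms over $B_0\setminus\{o\}$. With compatible canonical divisors, put $P=\alpha^*(K_{Y_0}+\Gamma_0)$ and $Q=\beta^*(K_{X_0}+F)$. Both are nef over $B_0$, and $Q-P$ is supported over $o$.

As $(Y_0,\Gamma_0)$ is log canonical, all coefficients of $P-K_Z$ are at most $1$. Hence $\beta_*(Q-P)=F-\beta_*(P-K_Z)$ is effective. Since $P-Q$ is $\beta$-nef, the negativity lemma \cite[Lemma~3.39]{KM} shows that $Q-P$ is effective. So $Q^2-P^2=(Q-P)\cdot(Q+P)\geq0$.
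\end{proof}

For the other components we use the logarithmic Miyaoka--Yau inequality.

\begin{theorem}[{\cite{Miy}, \cite[Chapter~10]{FA}, \cite{Lan}}]\label{TBMY}
Let $Y$ be a normal projective complex surface and $\Gamma$ a reduced divisor. If $(Y,\Gamma)$ is dlt and $K_Y+\Gamma$ is nef, then
\[ (K_Y+\Gamma)^2\leq3\Bigl(e(Y\setminus\Gamma)-\sum_{y\in Y\setminus\Gamma}\bigl(1-|G_y|^{-1}\bigr)\Bigr)\leq3e(Y\setminus\Gamma), \]
where $G_y$ is the local fundamental group at $y$.
\end{theorem}

\begin{prop}\label{PK}
We have $K_{X_u}^2-K_{X_0}^2\leq3v$.
\end{prop}

\begin{proof}
The intersection number of $L^2$ with a fiber of $\W\to C$ is constant. Thus
\[ (K_{X_u}+H_u)^2=\sum_{j\geq0}(K_{Y_j}+\Gamma_j)^2. \]
The left side is $K_{X_u}^2+4g-4$. By Lemma~\ref{Lmaincomp}, the term with $j=0$ is at most $K_{X_0}^2+4g-4$. For $j\geq1$ the surface $Y_j$ lies over a point of $\BB$, so $K_{Y_j}+\Gamma_j$ is nef. By Theorem~\ref{TBMY} and Lemma~\ref{Leuler}, these terms sum to at most $3v$.
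\end{proof}

\section{Proof of the conductor-discriminant inequality}\label{Sproof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
By Corollary~\ref{Creduction} and Lemma~\ref{Lmove}, we may work in the setting of Notation~\ref{Nsurfaces}. Equation~\eqref{Eeuler} and Noether's formula $e=12\chi(\OO)-K^2$ give
\[ a-v=12\bigl(\chi(\OO_{X_0})-\chi(\OO_{X_u})\bigr)+\bigl(K_{X_u}^2-K_{X_0}^2\bigr). \]
By Propositions~\ref{Pchi} and \ref{PK}, the right side is at most $3v$. Hence $a\leq4v$.
\end{proof}

Corollary~\ref{Cglobal} follows by applying the theorem at each prime of $F$ not dividing $M$.

\section{Cyclic covers with a computable Artin conductor}\label{Scovers}

\begin{notation}\label{Ncovers}
Let $m\geq2$ and $n\geq3$. Let $S'$ be an integral noetherian scheme on which $m$ is invertible, and let $o\in S'$. Suppose we are given distinct rational functions $a_1,\dots,a_n$ and nonzero rational functions $\tau_1,\dots,\tau_n$ on $S'$ such that
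\begin{equation}\label{Ecij}
c_{ij}=\frac{\tau_i}{a_j-a_i}\ \text{ is regular at $o$ and vanishes there, for all }i\neq j.
\end{equation}
Let $U'$ be the open set where the $a_i$ are regular and all $\tau_i$ and $a_i-a_j$ are units. We consider the cyclic cover of the $x$-line given by
\begin{equation}\label{Ecurve}
z^m=1+y^m,\qquad y=\sum_{i=1}^ny_i,\qquad y_i=\frac{\tau_i}{x-a_i}.
\end{equation}

Let $\gamma\colon\Spec\OO_K\to S'$ have generic point in $U'$, so that the $a_i$ and $\tau_i$ become elements of $K$. Let $\nu$ be the valuation of $K$. The closed discs in $K$ are the vertices of the Bruhat--Tits tree, in which a disc is adjacent to its maximal proper subdiscs. Let $\mathcal T_\gamma$ be the smallest subtree containing the discs
\[ \mathfrak d_i=\{x:\nu(x-a_i)\geq\nu(\tau_i)\},\qquad 1\leq i\leq n, \]
and let $\ell(\gamma)$ be its number of edges.
\end{notation}

\begin{prop}\label{Ptree}
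After shrinking $S'$ around $o$, equation \eqref{Ecurve} defines a family of smooth curves over $U'$, of genus $g$ with $2g-2=m(mn-n-2)$. For every $\gamma$ as above, with arbitrary residue field, the minimal regular model of $X_\gamma$ is semistable and
\[ -\Art(X_\gamma/\OO_K)=m\,\ell(\gamma). \]
\end{prop}

\begin{proof}
We may assume that $S'=\Spec R$ and that all $c_{ij}$ lie in $R$. Partial fractions give
\[ y_iy_j=c_{ij}y_j+c_{ji}y_i\qquad(i\neq j). \]
So $A=R[y_1,\dots,y_n]$ is a free $R$-module, with basis $1$ and the $y_i^k$ for $k\geq1$. It is finite over $R[y]$, being generated by $1,y_1,\dots,y_n$. (Such algebras appear in \cite{Pol}.) The function $1+y^m$ is a nonzerodivisor on every fiber, as one sees from leading terms in this basis. So $A/(1+y^m)$ is finite and flat over $R$.

The fiber of $\Spec A$ at $o$ is the union of the $n$ coordinate axes, and $1+y^m$ has $mn$ simple zeros on it, away from the origin. We can therefore shrink $S'$ so that $A/(1+y^m)$ is \'etale over $R$. The poles of $1+y^m$ have order $m$. So over $U'$ the cover is branched at exactly $mn$ distinct points, and is totally ramified there. This gives the first assertion.

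Let $\Y$ be the regular semistable model of $\PP^1_K$ with dual graph $\mathcal T_\gamma$. The function $y_i$ defines the contraction $\Y\to\PP^1_{\OO_K}$ of all components except $\mathfrak d_i$. Since $\nu(a_j-a_i)\leq\nu(\tau_i)$ for $j\neq i$, no vertex of $\mathcal T_\gamma$ is contained in the disc $\nu(x-a_i)>\nu(\tau_i)$. So this contraction is an isomorphism near $y_i=\infty$. Hence the polar divisor of $y_i$ on $\Y$ is the section $x=a_i$, and these $n$ sections are disjoint. Their complement maps properly and birationally to $\Spec(A\otimes_R\OO_K)$.

The target is smooth over $\OO_K$ along the \'etale Cartier divisor $1+y^m=0$. If the map were not an isomorphism there, it would contract a $(-1)$-curve. But the $(-1)$-curves of $\Y$ are the leaves of $\mathcal T_\gamma$. Each leaf is some $\mathfrak d_i$, and $y_i$ is nonconstant on it. So the zero divisor of $1+y^m$ on $\Y$ is \'etale over $\OO_K$ and misses the nodes.

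It follows that the normalization of $\Y$ in the cover is regular and semistable, with $m\ell(\gamma)$ geometric nodes. It remains to see that no component meets the rest of the special fiber in exactly one point. This is clear above a vertex that is not a leaf. On a leaf $y$ is nonconstant, so the leaf contains a branch point. Its preimage is then geometrically irreducible and meets the rest of the fiber in $m\geq2$ points. Hence the model is minimal.
\end{proof}

\section{Optimality of the constant}\label{Soptimal}

\begin{proof}[Proof of Theorem~\ref{Toptimal}]
We work over $\overline\Q$ until the last step. Let $E$ be the elliptic curve with an automorphism $\omega$ of order $3$. Let $h\colon E\to\PP^1$ be the quotient by $\mu_3=\langle\omega\rangle$, with $h(0)=\infty$. It is ramified at the three points of $\Phi=\ker(1-\omega)$. For a large integer $M$, put
\[ q=M^2,\qquad\Sigma=E[M],\qquad\Sigma'=(1-\omega)^{-1}\Sigma. \]
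Then $|\Sigma|=q$ and $|\Sigma'|=3q$. Implied constants below depend only on $m$.

\emph{Step 1: the functions $a_i$.} Let $a_1,\dots,a_n$, with $n=2q-1$, be the following functions of $\xi\in E$: the $q$ functions $h(\xi+c)$ for $c\in\Sigma$, and the $q-1$ constants in $h(\Sigma'\setminus\Phi)$. The group $\mu_3$ permutes them. If one of them has a pole at $\xi$, or two of them agree at $\xi$, then $\xi\in\Sigma'$.

Let $\xi\in\Sigma'$. The coset $\xi+\Sigma$ is $\mu_3$-stable. It contains $k_\xi$ free orbits, where $q/3-1\leq k_\xi\leq q/3$. Each free orbit gives a \emph{quadruple} of functions with the same finite value at $\xi$: three nonconstant ones and one constant. Their derivatives at $\xi$ are proportional to $1,\omega,\omega^2,0$, so their differences have simple zeros. There are no other coincidences at $\xi$. At most one function has a pole at $\xi$, and that pole has order $3$.

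Let $G_i$ be the coefficientwise maximum of the divisors $\divi(a_i-a_j)$ for $j\neq i$. Its coefficient at $\xi$ is $1$ if $a_i$ belongs to a quadruple at $\xi$, is $-3$ if $a_i$ has a pole there, and is $0$ otherwise. Therefore
\begin{equation}\label{Ecount}
\sum_{\xi\in\Sigma'}k_\xi=q^2+O(q),\qquad\sum_i\deg G_i=4q^2+O(q).
\end{equation}
Also $\deg G_i\geq0$, because $G_i$ dominates a principal divisor.

\emph{Step 2: the family.} Let $\mathcal L=h^*\OO(1)$. We choose nonzero effective divisors $Q_i$ of degree at most $9$, and rational sections $\tau_i$ of powers $\mathcal L^{b_i}$ with $\divi(\tau_i)=G_i+Q_i$, so that $\mu_3$ permutes the pairs $(a_i,\tau_i)$. For a free orbit of indices, choose one $\tau_i$ by Riemann--Roch and take its conjugates. For a fixed index, choose $Q_i$ supported on $\Phi$ so that $G_i+Q_i$ is a pullback from $\PP^1$, and let $\tau_i$ be a pullback too. In all cases $b_i=\frac13\deg(G_i+Q_i)>0$.

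Let $S'=\Spec\bigoplus_{k\geq0}H^0(E,\mathcal L^k)$, a normal cone with vertex $o$. Each $c_{ij}$ is a regular section of $\mathcal L^{b_i}$, so \eqref{Ecij} holds. The function $y$ is $\mu_3$-invariant. So the curve \eqref{Ecurve} is defined over the function field of $S'/\mu_3=\mathbb A^2$. Let $S\subseteq\mathbb A^2$ be a neighborhood of the origin on whose preimage Proposition~\ref{Ptree} applies. The discriminant $\Delta$ on $S$ is supported on lines through the origin.

\emph{Step 3: the discriminant.} For $\xi\in E$, let $\ell_\xi$ be the number of edges of the tree at the generic point of the ruling of $S'$ over $\xi$. The valuation there is $\ord_\xi$ on the $a_i$ and $\tau_i$. Joining every $\mathfrak d_i$ to the unit disc shows that
\[ \ell_\xi\leq k_\xi+3+\sum_i\ord_\xi Q_i\quad(\xi\in\Sigma'),\qquad\ell_\xi\leq\sum_i\ord_\xi Q_i\quad(\xi\notin\Sigma'). \]
If $\xi\notin\Phi$, then $S'\to\mathbb A^2$ is \'etale at that generic point. So the line corresponding to $h(\xi)$ has coefficient $m\ell_\xi$ in $\Delta$.

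Each of the three remaining lines has coefficient $O(q)$. Indeed, $g=O(q)$, and after a cyclic cubic extension the minimal regular model is semistable with $O(q)$ nodes. An automorphism of order $3$ of a curve of genus $g'$ has at most $g'+2$ fixed points. So the quotient of this model by $\mu_3$ has $O(q)$ singular points, each resolved by at most two curves. This gives a regular model with $O(q)$ components, which proves the claim.

Every other line corresponds to three points $\xi$. By \eqref{Ecount}, the multiplicity of $\Delta$ at the origin is at most $\frac m3q^2+O(q)$.

\emph{Step 4: the arc.} Let $\gamma$ be the germ of a general line through the origin. Then $\nu_\gamma(\Delta)\leq\frac m3q^2+O(q)$. The line lifts isomorphically to a ruling of $S'$. Along it the $a_i$ are distinct constants and $\nu(\tau_i)=b_i$. So $\mathcal T_\gamma$ is a star with legs of lengths $b_i$, and
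\[ -\Art(X_\gamma/\OO_K)=m\sum_ib_i=\frac{4m}3q^2+O(q). \]
For large $M$ this exceeds $c\,\nu_\gamma(\Delta)$.

Finally, the family is defined over a number field. Spread it out, together with a log resolution. For every large $p$, the stratum of $\gamma$ has a point over a finite field of characteristic $p$. So the contact type of $\gamma$ occurs over a finite unramified extension of $\Q_p$. Proposition~\ref{Pcontact} finishes the proof.
\end{proof}

\section{Failure at bad primes}\label{Sbad}

\begin{proof}[Proof of Theorem~\ref{Tbad}]
Consider the moduli scheme over $\Z[1/6]$ of elliptic curves with a basis of the $3$-torsion and a Drinfeld basis $P_1,P_2$ of the $p$-torsion. It is regular of dimension $2$, and flat and of finite type over $\Z$ (\cite[Theorem~5.1.1]{KaM}). Let $o$ be a supersingular point in characteristic $p$, and let $S$ be a small connected neighborhood of $o$.

Choose a local parameter $T$ along the zero section of the universal curve. For $i=(i_1,i_2)\in\mathbb F_p^2$, put $a_i=T(i_1P_1+i_2P_2)\in\mathfrak m_o$. By \cite[\S\S5.3--5.4]{KaM}, the elements $a_{(1,0)}$ and $a_{(0,1)}$ generate $\mathfrak m_o$. The formal group law gives
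\[ a_i\equiv i_1a_{(1,0)}+i_2a_{(0,1)}\pmod{\mathfrak m_o^2}. \]
It also shows that $a_i-a_j$ is a unit multiple of $a_{i-j}$, and that $a_{ri}$ is a unit multiple of $a_i$ for $r\in\mathbb F_p^\times$.

For each of the $p+1$ lines $\lambda\subset\mathbb F_p^2$ through $0$, put $t_\lambda=a_i$ for some nonzero $i\in\lambda$. The $t_\lambda$ are pairwise linearly independent in $\mathfrak m_o/\mathfrak m_o^2$. Take every $\tau_i$ equal to $\prod_\lambda t_\lambda$. Then \eqref{Ecij} holds. With $m=2$ and $n=p^2$, equation \eqref{Ecurve} defines a family of hyperelliptic curves of genus $p^2-1$. After shrinking $S$, it is smooth away from the prime divisors $\divi(t_\lambda)$.

At the generic point of $\divi(t_\lambda)$ we have $\nu(\tau_i)=1$. For $i\neq j$ we have $\nu(a_i-a_j)=1$ if $i-j\in\lambda$, and $\nu(a_i-a_j)=0$ otherwise. So the tree is a star with one edge for each of the $p$ cosets of $\lambda$. By Proposition~\ref{Ptree},
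\[ \Delta=2p\sum_\lambda\divi(t_\lambda). \]

Let $\OO_K$ be the quotient of the strict henselization of $\OO_{S,o}$ by a regular parameter whose linear term is not proportional to that of any $t_\lambda$. Let $\gamma$ be the resulting arc. Then $\nu(t_\lambda)=1$ for every $\lambda$, so $\nu_\gamma(\Delta)=2p(p+1)$. Moreover $\nu(a_i-a_j)=1$ for all $i\neq j$, and $\nu(\tau_i)=p+1$. Thus $\mathcal T_\gamma$ is a star with $p^2$ legs of length $p$, and $-\Art(X_\gamma/\OO_K)=2p^3$.
\end{proof}

The ratio of the two numbers in Theorem~\ref{Tbad} is $p^2/(p+1)$. It exceeds $4$ for every $p\geq5$, and it is unbounded as $p$ grows.

\end{document}
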